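\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{Nearly Optimal NP-Hardness of Learning OR from Label Proportions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In learning from label proportions (LLP), examples arrive in bags, and the learner sees only the fraction of positive labels in each bag. Guruswami and Saket showed that for bags of size at most $2$ consistent with an OR, it is NP-hard to satisfy a constant fraction of the bags by a CNF with constantly many clauses. We determine the approximability of this problem up to a factor $(\log n)^{\varepsilon}$, where $n$ is the dimension. For every $\varepsilon>0$, it is NP-hard to satisfy a $1/(\log n)^{1-\varepsilon}$ fraction, even with polylogarithmically many clauses. On the other hand, an OR satisfying an $\Omega(1/\log n)$ fraction can be found in polynomial time. The hardness needs only $\mathrm{P}\neq\mathrm{NP}$. It rests on a new NP-hard form of Label Cover that controls partial labelings of density far below the soundness error.

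We also lower the known hardness threshold for bounded-width DNF hypotheses from $1/2+\delta$ to any constant $\delta>0$. For parities on bags of size $q$ we give a $(q/2^{q-1})$-approximation, which matches the known hardness.
\end{abstract}

\section{Introduction}

A learner in the PAC model \cite{Val84} sees the label of each training example. In \emph{learning from label proportions} (LLP), the examples are grouped into \emph{bags}, and only the average label of each bag is revealed. A hypothesis \emph{satisfies} a bag if its own average on the bag equals the revealed one. The computational problem is to satisfy as many bags as possible, given that some function from a target class satisfies them all.

Bags of size two already make the simplest classes hard to learn. When the target is an OR, Saket \cite{Sak21} showed how to satisfy $2/5$ of the bags with a halfspace. Guruswami and Saket \cite{GS23} then proved that no constant fraction is achievable with an OR, or with a CNF of constantly many clauses, unless $\mathrm{P}=\mathrm{NP}$. Their result leaves the following question open.

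\smallskip\noindent
\emph{As a function of the dimension $n$, what fraction of the bags can be satisfied when an OR is learnt by an OR or a small CNF?}

\smallskip\noindent
We show that the answer is $(\log n)^{-1}$, up to an arbitrarily small constant in the exponent. Our main result is the lower bound.

\begin{theorem}\label{thm:main}
Let $\varepsilon\in(0,1)$ and $C\ge1$ be constants. Given $\poly(n)$ bags of size $2$ in $\{0,1\}^n$ that are consistent with a monotone OR, it is NP-hard to find a CNF with at most $(\log n)^C$ clauses that satisfies a $1/(\log n)^{1-\varepsilon}$ fraction of them.
\end{theorem}

This improves the main theorem of \cite{GS23} in both the hardness factor and the number of clauses, under the same assumption. The proof is in Sections~\ref{sec:cnf} and~\ref{sec:diffuse}. The exponent cannot be raised beyond $1$, by the following algorithm from Section~\ref{sec:algo}.

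\begin{theorem}\label{thm:or-algo}
Given bags of size at most $2$ in $\{0,1\}^n$ that are consistent with an OR, one can find in polynomial time an OR satisfying at least a $1/(2e(\lceil\log n\rceil+2))$ fraction of them.
\end{theorem}

We do not remove the remaining factor $(\log n)^\varepsilon$ under $\mathrm{P}\ne\mathrm{NP}$. Stronger assumptions shrink it or remove it.

\begin{theorem}\label{thm:sharper}
\begin{enumerate}
\item[(a)] Unless NP has deterministic algorithms running in time $\nu^{(\log\log\nu)^{O(1)}}$ on inputs of size $\nu$, the task in Theorem~\ref{thm:main} has no polynomial time algorithm even for the fraction $(\log\log n)^{c}/\log n$. Here $c$ is an absolute constant.
\item[(b)] Under the Projection Games Conjecture, for every constant $\ell$ there is $c_\ell$ such that the task is NP-hard for $\ell$-clause CNFs and the fraction $c_\ell/\log n$.
\end{enumerate}
\end{theorem}

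Guruswami and Saket also considered DNFs of constant \emph{width} (literals per term) and any number of terms. For these they proved hardness of satisfying a $1/2+\delta$ fraction. In Section~\ref{sec:dnf} we rule out every constant fraction, for a class containing both of their hypothesis classes.

\begin{theorem}\label{thm:dnf}
Let $\delta>0$ and $\ell,w\in\mathbb{Z}^+$ be constants. Given bags of size $2$ that are consistent with a monotone OR, it is NP-hard to find a Boolean function of $\ell$ DNFs of width at most $w$ that satisfies a $\delta$ fraction of them.
\end{theorem}

Finally, for learning a parity by a parity on bags of size at most $q\ge2$, \cite{GS23} proved hardness at $q/2^{q-1}+\delta$ and gave an algorithm achieving $1/2^{q-2}$. We show in Section~\ref{sec:algo} that their hardness threshold is the right one.

\begin{theorem}\label{thm:parity}
Let $q\ge2$ be a constant. Given bags of size at most $q$ that are consistent with a parity, a randomized polynomial time algorithm finds a parity satisfying at least a $q/2^{q-1}$ fraction of them in expectation.
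\end{theorem}

\subsection{Previous Related Work}

Fish and Reyzin \cite{FR17} studied the complexity of matching the label proportion of a single large sample. The objective used here is due to Saket \cite{Sak21,Sak22}, who gave algorithms and constant-factor hardness for halfspaces. The closest work to ours is \cite{GS23}, whose bounds are, to our knowledge, the best previously known for all the problems above. Our bags for Theorem~\ref{thm:main} are a derandomized version of theirs, which in turn build on Khot and Saket \cite{KS08}.

A logarithmic threshold also appears in Unique Coverage. Demaine, Feige, Hajiaghayi and Salavatipour \cite{DFHS08} gave an $O(\log n)$-approximation by sampling at a random scale, and Theorem~\ref{thm:or-algo} adapts it. Guruswami and Lee \cite{GL17} proved $(\log n)^{1-\varepsilon}$ hardness for Unique Coverage using many scales and bounded independence, assuming NP has no quasi-polynomial time algorithms. Our main technical contribution, Theorem~\ref{thm:diffuse}, lets us use that many scales in a polynomial time reduction.

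Several known tools enter its proof. We make Label Cover expanding by Moshkovitz's concatenation \cite{Mos14}, as is also done in \cite{KM26}. Amplification by expander walks comes from the hardness of Clique \cite{AFWZ95}. Fixing coordinates until a set becomes well spread is the device of \cite{GLMWZ16,ALWZ21}. For Theorem~\ref{thm:dnf} we use the layers of the multilayered PCP of \cite{DGKR05}. For Theorem~\ref{thm:parity} we collect implied affine constraints, as H{\aa}stad \cite{Has13} did for satisfiable polynomial systems.

\subsection{Overview of Our Techniques}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
A bag is formed by sampling $t$ neighbors of a Label Cover vertex $u$ and dividing their labels between two points, according to a random bit of the projected label. Suppose a clause mentions a $p$ fraction of the neighbors. If $t\ll1/p$, it is likely false on both points. If $t\gg1/p$, it is likely true on both, provided its labels have many different projections. When $t$ is a random one of $T$ powers of two, few values of $t$ fall in between.

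The difficulty is the proviso, which is needed for all $p\ge2^{-T}$. Deriving it from soundness requires soundness below $2^{-T}$. The NP-hard instances of \cite{DS14} have soundness $1/\poly(\log n)$, which gives only $T=O(\log\log n)$.

We use a weaker property. It suffices that a $1/K$ fraction of the clause's labels project outside any short list, since this wastes only about $\log K$ values of $t$. To obtain it, we replace vertices by expander walks of length $O(T)$. If the property fails on a set $G$ of vertices $u$, then many labeled walks agree with the lists almost everywhere they see $G$. However, all but an exponentially small fraction of walks visit a vertex at which every label disagrees noticeably. This argument handles sets $G$ of density $(\log n)^{-\alpha}$ for a small $\alpha>0$. To handle any inverse polylogarithmic density, we take a constant power of the instance and fix coordinates until $G$ is well spread.

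\medskip\noindent{\bf Proof of Theorem~\ref{thm:dnf}.}
The bags above are not suited to DNFs, because a term on two neighbors of $u$ may identify $u$. We instead use $T$ nested levels, where a point of level $j$ is a union of many points of level $j-1$. Let $z_j$ be the probability that a given DNF accepts a point of level $j$. We show that it separates a bag of level $j$ with probability at most about $z_j-z_{j-1}$. These differences sum to at most $1$.

\section{Preliminaries}

Logarithms are to base $2$, and $\nu$ denotes the size of a 3SAT formula. The \emph{density} of a subset of a finite set is its measure under the uniform distribution.

\subsection{Problem Definitions}

An instance is a list, with repetitions allowed, of pairs $(B,\sigma)$ with $B\subseteq\{0,1\}^n$. A function $h$ satisfies $(B,\sigma)$ if $h$ equals $1$ on exactly a $\sigma$ fraction of $B$. ORs, clauses and terms may contain negated variables. An OR without them is \emph{monotone}. We identify a point with its set of nonzero coordinates.

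Our reductions output only bags $\{\bx^0,\bx^1\}$ with $\sigma=1/2$, which $h$ satisfies iff $h(\bx^0)\ne h(\bx^1)$. In the YES case the two points are therefore distinct. If a reduction produces two equal points, the formula can be rejected at once, so we ignore this possibility.

\subsection{Label Cover}

\begin{definition}
A Label Cover instance $\cL=(V,U,E,\Sigma,\Gamma,\{\pi_e\})$ consists of a bi-regular bipartite multigraph $(V,U,E)$ and a map $\pi_e:\Sigma\to\Gamma$ for each edge. A labeling $\rho$ gives labels in $\Sigma$ to $V$ and labels in $\Gamma$ to $U$. It satisfies $e=(v,u)$ if $\pi_e(\rho(v))=\rho(u)$. The largest fraction of edges satisfied by a labeling is $\val(\cL)$. The size of $\cL$ is $|\cL|=|E|+|\Sigma|+|\Gamma|$.
\end{definition}

We write $e\sim u$ for a uniform edge at $u$, and similarly $e\sim v$. The instance $\cL^{\otimes k}$ has $k$-tuples of vertices, edges and labels, with projections applied coordinatewise.

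\begin{theorem}[Moshkovitz and Raz \cite{MR10}; see also \cite{Mos15}]\label{thm:MR}
For $1/\log\nu\le s\le1/2$, a 3SAT formula of size $\nu$ can be reduced to an instance $\cL$ with $|E|\le\nu^{O(1)}$ and $\log|\Sigma|,\log|\Gamma|\le(1/s)^{O(1)}$, in time $\poly(\nu,|\cL|)$. If the formula is satisfiable then $\val(\cL)=1$, and otherwise $\val(\cL)\le s$. The implied constants are absolute.
\end{theorem}

Versions with partially defined projections are equivalent to this one. Take $\lceil1/s\rceil$ copies of each edge, and on the $i$th copy send undefined labels to a new symbol $\bot_i$. This adds at most $s$ to the value.

\begin{theorem}[Dinur and Steurer \cite{DS14}]\label{thm:DS}
For all $\cL$ and $k\ge 1$, $\val(\cL^{\otimes k})\le(4\,\val(\cL))^{k/4}$.
\end{theorem}

We use the Projection Games Conjecture \cite{Mos15} only for Theorem~\ref{thm:sharper}(b), in the following form: for some $c>0$, 3SAT reduces in polynomial time to distinguishing $\val(\cL)=1$ from $\val(\cL)\le\nu^{-c}$.

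\subsection{Diffuse Label Cover}

Let $\rho$ be a \emph{partial} labeling of $V$. For $u\in U$ and $a\in\Gamma$ put
\[
\omega_u(a)=\Pr_{e=(v,u)\sim u}\big[\rho(v)\text{ is defined and }\pi_e(\rho(v))=a\big],
\qquad p(u)=\sum_{a\in\Gamma}\omega_u(a).
\]

\begin{definition}
Let $T,Q$ be positive integers and $K\ge1$. A vertex $u$ is \emph{concentrated} under $\rho$ if $p(u)>2^{-T}$ and some list $\Lambda(u)\subseteq\Gamma$ of at most $Q$ labels has
\[
\sum_{a\notin\Lambda(u)}\omega_u(a)<p(u)/K.
\]
The instance is \emph{$(T,K,Q)$-diffuse} if, under every partial labeling, at most a $1/Q$ fraction of $U$ is concentrated.
\end{definition}

The next theorem is proved in Section~\ref{sec:diffuse}. Its point is that the soundness required of $\cL_0$ can be far larger than $2^{-T}$.

\begin{theorem}\label{thm:diffuse}
Let $0<\beta\le1/2$, let $k$ be an even positive integer, and suppose $\theta:=\beta^{k/2}\le1/32$. Let $T,Q$ be positive integers with $QT\le1/\theta$, and put $m=T+\lceil\log(1/\theta)\rceil+2$. An instance $\cL_0$ with edge set $E_0$ and label sets of size at most $M$, where $M\geq 2$, can be transformed in time polynomial in the output size into an instance $\cL$ with
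\[
\log|\cL|\le O(k\log|E_0|)+m\,(k/\beta)^{O(1)}\log M,
\]
where the implied constants are absolute, such that:\\
\textnormal{YES Case:} If $\val(\cL_0)=1$ then $\val(\cL)=1$.\\
\textnormal{NO Case:} If $\val(\cL_0)\le\beta^{12}/4$ then $\cL$ is $(T,\,16m^k/\theta,\,Q)$-diffuse.
\end{theorem}

\subsection{Expanders and Pairwise Independence}

A \emph{$\lambda$-expander} is a regular undirected multigraph whose normalized adjacency matrix has all nontrivial eigenvalues in $[-\lambda,\lambda]$. We use the following standard facts \cite{AFWZ95,HLW06}.

\begin{lemma}\label{lem:expander}
For $0<\lambda\le1/2$, a $\lambda$-expander of degree $(1/\lambda)^{O(1)}$ on any given number of vertices can be built in polynomial time. In a $(1/4)$-expander, a random walk on $m$ vertices with a uniform start stays inside a given set of density at most $1/4$ with probability at most $2^{1-m}$.
\end{lemma}

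\begin{lemma}\label{lem:sampler}
Given a set of size $\Delta$ and an integer $T$, one can sample elements $e_1,\dots,e_{2^T}$ of the set from $\poly(\Delta,2^T)$ equally likely seeds so that the following holds. For every $t\le2^T$ and every subset $S$ of density $p$, the probability that $\{e_1,\dots,e_t\}$ meets $S$ is at most $2tp$. If $p>0$, the probability that it misses $S$ is at most $2/(tp)$.
\end{lemma}
\begin{proof}
Take a prime $P$ between $\max(\Delta,2^T)$ and twice that number. For uniform $a,b\in\F_P$ let $e_i=((a+ib)\bmod P)\bmod\Delta$. These are pairwise independent, and each lies in $S$ with probability between $p/2$ and $2p$. Apply the union bound and Chebyshev's inequality.
\end{proof}

\section{Hardness of LLP Learning OR using CNF}\label{sec:cnf}

We prove the following reduction, and combine it with Theorem~\ref{thm:diffuse} in Section~\ref{sec:params}.

\begin{theorem}\label{thm:cnf}
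Given an instance $\cL$ and positive integers $T,R$, one can construct in time $\poly(|\cL|,2^T,R)$ a list of bags of size $2$ in dimension $n=R|V||\Sigma|$ such that:\\
\textnormal{YES Case:} If $\val(\cL)=1$, a monotone OR satisfies all the bags.\\
\textnormal{NO Case:} If $\cL$ is $(T,K,Q)$-diffuse, then for every $\ell\geq 1$, a CNF with at most $\ell$ clauses satisfies a fraction of the bags that is at most
\begin{equation}\label{eq:sound}
\frac{\log(\ell K)+10}{T}+\frac{5\ell}{Q}+\frac{\ell}{R}.
\end{equation}
\end{theorem}

\subsection{Hardness Reduction}

The coordinates are the triples $(v,a,r)\in V\times\Sigma\times[R]$, and we call $r$ the \emph{tag}. Identify $\Gamma$ with a subset of $\F_2^{\lceil\log|\Gamma|\rceil}$. A bag is sampled as follows.
\begin{enumerate}
\item Choose $j\in[T]$, $r\in[R]$ and $u\in U$ uniformly and independently. Put $t=2^j$.
\item Choose a uniform affine function $g:\Gamma\to\F_2$. Its values are unbiased and pairwise independent.
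\item Sample edges $e_1,\dots,e_t$ at $u$ by Lemma~\ref{lem:sampler}, and write $e_i=(v_i,u)$.
\item For $c\in\{0,1\}$ let $\bx^c=\{(v_i,a,r): i\in[t],\ a\in\Sigma,\ g(\pi_{e_i}(a))=c\}$.
\item Output $\{\bx^0,\bx^1\}$ with label proportion $1/2$.
\end{enumerate}
The list contains one bag for each of the $\poly(|\cL|,2^T,R)$ equally likely seeds.

\medskip\noindent{\bf YES Case.}
Let $\rho$ satisfy every edge, and take the OR of all coordinates $(v,\rho(v),r)$. Since $\pi_{e_i}(\rho(v_i))=\rho(u)$ for every $i$, this OR is true on $\bx^c$ exactly when $c=g(\rho(u))$.

\subsection{NO Case}

Let $h$ be a CNF with at most $\ell$ clauses. If a clause contains a negated variable of tag $r'$, it is true on both points whenever $r\ne r'$. So, outside an event of probability at most $\ell/R$ over $r$, all clauses containing negations can be deleted. Fix such an $r$ and delete them. If no clause remains, the bag is not satisfied.

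For each remaining clause $F$ define a partial labeling $\rho_F$. Its value at $v$ is any $a$ such that $(v,a,r)$ occurs in $F$, and it is undefined if there is no such $a$. Let $\omega^F_u$ and $p_F(u)$ be the associated weights. Call $(u,g)$ \emph{balanced} for $F$ if either $p_F(u)\le2^{-T}$ or
\begin{equation}\label{eq:balanced}
\sum_{a:\,g(a)=c}\omega^F_u(a)\ge\frac{p_F(u)}{4K}\qquad\text{for both }c\in\{0,1\}.
\end{equation}

\begin{lemma}\label{lem:balanced}
The pair $(u,g)$ is balanced for $F$ with probability at least $1-5/Q$.
\end{lemma}
\begin{proof}
The vertex $u$ is concentrated with probability at most $1/Q$. Suppose it is not concentrated and $p_F(u)>2^{-T}$. Then the labels other than the $Q$ heaviest have total weight at least $p_F(u)/K>0$.

Let $y$ be the $Q$th largest weight, and replace each weight by its minimum with $y$. The new total $S$ satisfies $S\ge Qy$ and $S\ge p_F(u)/K$. The new weight of $g^{-1}(0)$ has mean $S/2$ and variance at most $yS/4\le S^2/(4Q)$. By Chebyshev's inequality it lies in $[S/4,3S/4]$ except with probability $4/Q$. This gives \eqref{eq:balanced}.
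\end{proof}

Outside an event of probability $5\ell/Q$, the pair $(u,g)$ is balanced for all remaining clauses. Fix such a pair and let $p=\min_Fp_F(u)$. For each $t$, let $s_t$ be the probability over Step 3 that $h$ satisfies the bag.

If the bag is satisfied, then the clause attaining the minimum is true on one of the points. Its partial labeling is then defined at some $v_i$. Lemma~\ref{lem:sampler} gives
\[
s_t\le2tp.
\]
When $p\le2^{-T}$, this already shows $\sum_ts_t\le4$.

Suppose $p>2^{-T}$, so that \eqref{eq:balanced} holds for every clause. A clause $F$ is true on $\bx^c$ as soon as some $i$ has $g(\pi_{e_i}(\rho_F(v_i)))=c$. By Lemma~\ref{lem:sampler} this fails with probability at most $8K/(tp)$. A satisfied bag requires some clause to be false on some point, so
\[
s_t\le\frac{16\ell K}{tp}.
\]
The values of $t$ with $tp\le1/2$ contribute at most $2$ to $\sum_ts_t$, by summing a geometric series. So do those with $tp\ge16\ell K$. At most $\log(\ell K)+6$ powers of two lie in between.

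In both cases $\sum_ts_t\le\log(\ell K)+10$. Dividing by $T$ and adding the two excluded events proves \eqref{eq:sound}. \qed

\subsection{Choice of Parameters}\label{sec:params}

Throughout, $\nu$ is large and $R=\nu$, so that $n\ge\nu$. In the first two proofs we apply Theorem~\ref{thm:MR} with $s=\beta^{12}/4$, then Theorem~\ref{thm:diffuse}, and then Theorem~\ref{thm:cnf}. Since $\log M\le\beta^{-O(1)}$, there is an absolute constant $c_1$ such that
\begin{equation}\label{eq:size}
\log|\cL|\le O(k\log\nu)+m(k/\beta)^{c_1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha=\min\{1/13,\varepsilon/(2c_1)\}$, and let $k$ be an even constant with $\alpha k/2\ge C+4$. Set
\[
\beta=(\log\nu)^{-\alpha},\qquad T=\lceil(\log\nu)^{1-\varepsilon/2}\rceil,\qquad Q=\lceil(\log\nu)^{C+2}\rceil.
\]
Then $s\ge1/\log\nu$ and $\theta\le(\log\nu)^{-C-4}$, so the hypotheses of Theorems~\ref{thm:MR} and~\ref{thm:diffuse} hold. Also $m=O(T)$, so \eqref{eq:size} gives $\log|\cL|=O(\log\nu)$. The whole reduction therefore runs in polynomial time, and $\log n=\Theta(\log\nu)$.

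We have $K=16m^k/\theta=(\log\nu)^{O(1)}$. For $\ell\le(\log n)^C$, the bound \eqref{eq:sound} is
\[
O\!\left(\frac{\log\log\nu}{(\log\nu)^{1-\varepsilon/2}}\right)<\frac1{(\log n)^{1-\varepsilon}}.
\]
Hence an algorithm for the task in Theorem~\ref{thm:main} decides 3SAT.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharper}]
(a) Take $\beta=1/2$, $T=\lceil\log\nu\rceil$, $Q=\lceil(\log\nu)^{2C+2}\rceil$ and $k=2\lceil\log(QT)\rceil$. By \eqref{eq:size}, both $n$ and the running time are at most $\nu^{(\log\log\nu)^{O(1)}}$. Thus $\ell\le(\log\nu)^{2C}$, and $\log K=O((\log\log\nu)^2)$. The bound \eqref{eq:sound} becomes $O((\log\log\nu)^2/\log\nu)$, which is less than $(\log\log n)^c/\log n$ for an absolute constant $c$.

(b) An instance of value at most $2^{-T-1}Q^{-2}$ is $(T,2,Q)$-diffuse. Indeed, each concentrated vertex has a label of weight more than $2^{-T-1}/Q$. If more than a $1/Q$ fraction of $U$ were concentrated, assigning these labels would exceed the value. Apply Theorem~\ref{thm:cnf} to the conjectured instances of soundness $\nu^{-c}$, with $T=\lfloor(c/4)\log\nu\rfloor$ and $Q=2^T$. For constant $\ell$, the bound \eqref{eq:sound} is $O(1/\log n)$.
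\end{proof}

\section{Hardness of Diffuse Label Cover}\label{sec:diffuse}

This section proves Theorem~\ref{thm:diffuse}.

\subsection{Hardness Reduction}

Let $V,U$ be the two sides of $\cL_0$. We transform the instance in three steps.
\begin{enumerate}
\item \emph{Expansion.} Put $\lambda=\sqrt{\beta/(100k)}$ and take a $\lambda$-expander on $V$ of degree $D=(k/\beta)^{O(1)}$. The instance $\cL_1$ has the same vertices. A label of $v$ is a tuple of $\cL_0$-labels, one for each of its $D$ expander neighbors. For each $i\in[D]$ and each edge $e=(v',u)$ of $\cL_0$ at the $i$th neighbor $v'$ of $v$, there is an edge $(v,u)$. Its projection applies $\pi_e$ to the $i$th entry.

\item \emph{Walks.} Take a $(1/4)$-expander $H$ on $V$ of constant degree $d$. Let $W$ be the set of its walks $w=(w(1),\dots,w(m))$, counted with multiplicity. The instance $\cL_2$ has sides $W$ and $U$. A label of $w$ is an $m$-tuple of $\cL_1$-labels. For each time $\tau\in[m]$ and each edge $e=(w(\tau),u)$ of $\cL_1$, there is an edge $(w,u)$. Its projection applies $\pi_e$ to the $\tau$th entry.

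\item \emph{Product.} Output $\cL=\cL_2^{\otimes k}$.
\end{enumerate}
Each step preserves bi-regularity. For Step 2, note that exactly $d^{m-1}$ walks visit a given vertex at a given time. The instance $\cL$ has $(md^{m-1}D|E_0|)^k$ edges and at most $M^{Dmk}$ labels on each side, which gives the size bound.

We record two properties of $\cL_1$. First,
\begin{equation}\label{eq:val1}
\val(\cL_1)\le\val(\cL_0).
\end{equation}
To see this, fix the labels of $U$. The best fraction of edges satisfiable at $v$ in $\cL_1$ is the average, over its expander neighbors, of the corresponding fractions in $\cL_0$. Now average over $v$.

Second, define $(Pf)(v)=\E_{(v,u)\sim v}f(u)$ using the edges of $\cL_1$. This is the averaging operator of $\cL_0$ followed by that of the expander. Both preserve means, and the former does not increase $L^2$ norms under the uniform measures. Hence
\begin{equation}\label{eq:spectral}
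\|Pf\|_2\le\lambda\|f\|_2\qquad\text{whenever }\E f=0.
\end{equation}

\noindent{\bf YES Case.}
Fill every entry of every tuple using a labeling that satisfies $\cL_0$. All edges of $\cL$ are then satisfied.

\subsection{NO Case}

Let $K=16m^k/\theta$. Suppose that a partial labeling $\rho$ of $W^k$ makes more than a $1/Q$ fraction of $U^k$ concentrated. Group these vertices by the interval $(2^{-j},2^{1-j}]$, $j\in[T]$, that contains $p(\bu)$. We obtain a number $p\ge2^{-T}$ and a set $G\subseteq U^k$ of density more than $1/(QT)\ge\theta$. Every $\bu\in G$ has a list $\Lambda(\bu)$ of at most $Q$ labels with
\begin{equation}\label{eq:G}
p(\bu)>p\qquad\text{and}\qquad\sum_{a\notin\Lambda(\bu)}\omega_\bu(a)<\frac{2p}{K}.
\end{equation}

\noindent{\bf Fixing coordinates.}
For $I\subseteq[k]$ and $\bu_I\in U^I$, consider the fiber $\{\bu'\in U^{[k]\setminus I}:(\bu_I,\bu')\in G\}$. Choose $I$ and $\bu_I$ to maximize $\beta^{|I|}$ times the density of the fiber. Call the chosen fiber $G'$ and its density $\gamma$. Put $k'=k-|I|$.

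Comparing with $I=\emptyset$ gives $\beta^{|I|}\gamma\ge\theta=\beta^{k/2}$. Therefore
\[
\gamma\ge\theta\qquad\text{and}\qquad k'\ge k/2.
\]
Let $f$ be the indicator of $G'$. Comparing with the supersets of $I$ gives
\begin{equation}\label{eq:spread}
\E[f\mid\bu'_J]\le\gamma\beta^{-|J|}\qquad\text{for every }J\subseteq[k]\setminus I\text{ and every value of }\bu'_J.
\end{equation}

For $\bu'\in G'$, let $\Lambda'(\bu')$ consist of the restrictions to $[k]\setminus I$ of the labels in $\Lambda(\bu_I,\bu')$. Call a vertex $\bv\in V^{k'}$ of $\cL_1^{\otimes k'}$ \emph{rejecting} if every label $A$ of $\bv$ satisfies
\[
\Pr_{e=(\bv,\bu')\sim\bv}\big[\bu'\in G'\text{ and }\pi_e(A)\notin\Lambda'(\bu')\big]\ge\gamma/4.
\]

\begin{lemma}\label{lem:reject}
At least $3/4$ of the vertices in $V^{k'}$ are rejecting.
\end{lemma}
\begin{proof}
The probability that an edge at $\bv$ ends in $G'$ is $\phi(\bv)$, where $\phi=P^{\otimes k'}f$. The mean of $\phi$ is $\gamma$. Write $f=\sum_Jf_J$ in the Efron--Stein decomposition, in which $f_J$ depends only on the coordinates in $J$ and has mean zero in each of them. The functions $P^{\otimes k'}f_J$ have the same two properties, so they are orthogonal. By \eqref{eq:spectral} their norms are at most $\lambda^{|J|}\|f_J\|_2$. By \eqref{eq:spread},
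\[
\|f_J\|_2^2\le\big\|\E[f\mid\bu'_J]\big\|_2^2\le\gamma\beta^{-|J|}\cdot\E f=\gamma^2\beta^{-|J|}.
\]
Consequently
\[
\mathrm{Var}(\phi)\le\gamma^2\sum_{J\ne\emptyset}(\lambda^2/\beta)^{|J|}
=\gamma^2\Big(\big(1+\tfrac1{100k}\big)^{k'}-1\Big)\le\frac{\gamma^2}{32}.
\]
By Chebyshev's inequality, $\phi(\bv)<\gamma/2$ for at most $1/8$ of the vertices.

Next, let
\[
\psi(\bv)=\max_A\Pr_{e=(\bv,\bu')\sim\bv}\big[\bu'\in G'\text{ and }\pi_e(A)\in\Lambda'(\bu')\big].
\]
Give each $\bv$ a maximizing label, and give each $\bu'\in G'$ a random label from its list. In expectation this satisfies at least an $\E\psi/Q$ fraction of the edges of $\cL_1^{\otimes k'}$. By \eqref{eq:val1} and Theorem~\ref{thm:DS},
\[
\E\psi\le Q\beta^{3k'}\le Q\theta^3\le\theta^2\le\gamma/32.
\]
By Markov's inequality, $\psi(\bv)>\gamma/4$ for at most $1/8$ of the vertices. Every vertex with $\phi(\bv)\ge\gamma/2$ and $\psi(\bv)\le\gamma/4$ is rejecting.
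\end{proof}

\noindent{\bf Counting disagreements.}
Choose independent edges $e_1,\dots,e_k$ of $\cL_2$ as follows. For $i\in I$ take $e_i\sim u_i$, where $u_i$ is the fixed entry of $\bu_I$. For $i\notin I$ take $e_i$ uniformly among all edges. Together they form an edge $e$ of $\cL$ with endpoints $\bw$ and $\bu=(\bu_I,\bu')$. Here $\bu'$ is uniform, and given $\bu'$ the edge $e$ is uniform at $\bu$. Consider the events
\begin{itemize}
\item $\mathcal D$: the label $\rho(\bw)$ is defined;
\item $\mathcal R$: for some time $\tau$, the vertex $(w_i(\tau))_{i\notin I}$ is rejecting;
\item $\mathcal X$: the event $\mathcal D$ holds, $\bu'\in G'$, and $\pi_e(\rho(\bw))\notin\Lambda(\bu)$.
\end{itemize}
By \eqref{eq:G},
\begin{equation}\label{eq:upper}
\Pr[\mathcal D]\ge\gamma p\qquad\text{and}\qquad\Pr[\mathcal X]<2\gamma p/K.
\end{equation}

The walks $w_i$, $i\notin I$, are independent and uniform. Read simultaneously, they form a random walk with a uniform start on the tensor power $H^{\otimes k'}$, which is again a $(1/4)$-expander. By Lemmas~\ref{lem:expander} and~\ref{lem:reject}, the event $\mathcal R$ fails with probability at most $2^{1-m}\le\theta2^{-T}/2\le\gamma p/2$. Hence $\Pr[\mathcal D\cap\mathcal R]\ge\gamma p/2$.

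Both $\mathcal D$ and $\mathcal R$ are determined by $\bw$. Condition on $(e_i)_{i\in I}$ and on a value of $\bw$ for which both hold, and let $\tau$ witness $\mathcal R$. Each $e_i$ with $i\notin I$ now consists of an independent uniform time and a uniform $\cL_1$-edge at the vertex that $w_i$ visits at that time. With probability $m^{-k'}\ge m^{-k}$, all these times equal $\tau$.

In that case, apply the definition of a rejecting vertex to the label $A$ formed by the entries of $\rho(\bw)$ in positions $(i,\tau)$, $i\notin I$. With probability at least $\gamma/4$, we have $\bu'\in G'$ and the projection of $A$ lies outside $\Lambda'(\bu')$. This implies $\mathcal X$. Altogether,
\[
\Pr[\mathcal X]\ge\frac{\gamma p}{2}\cdot m^{-k}\cdot\frac\gamma4\ge\frac{\gamma p\,\theta}{8m^k}=\frac{2\gamma p}{K},
\]
which contradicts \eqref{eq:upper}. This proves Theorem~\ref{thm:diffuse}. \qed

\section{Hardness of LLP Learning OR using Bounded-Width DNFs}\label{sec:dnf}

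Theorem~\ref{thm:dnf} follows from Theorem~\ref{thm:MR}, with constant soundness, and the next reduction.

\begin{theorem}
For all constants $\delta>0$ and $\ell,w\in\mathbb Z^+$ there is $s>0$ for which the following holds. There is a polynomial time reduction from Label Cover instances $\cL$ with constant-size label sets to lists of bags of size $2$ such that:\\
\textnormal{YES Case:} If $\val(\cL)=1$, a monotone OR satisfies all the bags.\\
\textnormal{NO Case:} If $\val(\cL)\le s$, every Boolean function of $\ell$ DNFs of width at most $w$ satisfies less than a $\delta$ fraction of the bags.
\end{theorem}

\subsection{Hardness Reduction}

Let $T,b,R$ be constants to be chosen. The coordinates are the triples $(\bv,\ba,r)\in V^T\times\Sigma^T\times[R]$, and again $r$ is the tag. For $0\le j\le T$, a \emph{vertex of level $j$} is a tuple $\by=(u_1,\dots,u_j,v_{j+1},\dots,v_T)\in U^j\times V^{T-j}$. We define a random point $Y(\by)$ recursively.
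\begin{itemize}
\item At level $0$, $Y(\bv)=\{(\bv,\ba,r_\ba):\ba\in\Sigma^T\}$, with independent uniform tags $r_\ba$.
\item At level $j\ge1$, choose independent edges $e_i=(v^{(i)},u_j)\sim u_j$ for $i\in[b]$. Let $\by_i$ be the vertex of level $j-1$ obtained by replacing $u_j$ with $v^{(i)}$. Independently sample $Y_i$ from $Y(\by_i)$, and put $Y(\by)=\bigcup_iY_i$.
\end{itemize}
A bag is sampled as follows.
\begin{enumerate}
\item Choose $j\in[T]$ uniformly, and then a uniform vertex $\by$ of level $j$.
\item Sample $e_1,\dots,e_b$ and $Y=Y_1\cup\dots\cup Y_b$ as above.
\item Choose a uniformly random function $g:\Gamma\to\{0,1\}$.
\item For $c\in\{0,1\}$ let $\bx^c=\bigcup_i\{(\bv,\ba,r)\in Y_i:g(\pi_{e_i}(a_j))=c\}$.
\item Output $\{\bx^0,\bx^1\}$ with label proportion $1/2$.
\end{enumerate}
The process makes constantly many uniform choices, each from a set of polynomial size. Its distribution can therefore be written exactly as a list of polynomially many bags.

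\medskip\noindent{\bf YES Case.}
Let $\rho$ satisfy every edge, and take the OR of all coordinates $(\bv,(\rho(v_1),\dots,\rho(v_T)),r)$. Each $Y_i$ contains such a coordinate. Every such coordinate of $Y_i$ is sent to the side $c=g(\rho(u_j))$, so the bag is satisfied.

\subsection{NO Case}

Fix a DNF $f$ of width at most $w$. Let $z_j$ be the probability that $f(Y(\by))=1$ for a uniform vertex $\by$ of level $j$. Let $m$ be a further integer parameter, and put
\[
\eta=\frac{wb^T}{R},\qquad\xi=2(1-2^{-w})^m+\frac mb+(b+2)\eta+b^2w^2s.
\]

\begin{lemma}\label{lem:telescope}
Given the level $j$, $\Pr[f(\bx^0)\ne f(\bx^1)]\le z_j-z_{j-1}+\xi$.
\end{lemma}

Averaging over $j$ shows that $f$ separates the two points with probability at most $1/T+\xi$. A function of $\ell$ DNFs can satisfy a bag only if one of the DNFs separates its points. It therefore satisfies at most an $\ell(1/T+\xi)$ fraction of the bags. Choosing $T,m,b,R$ and $1/s$ large enough, in this order, makes this less than $\delta$. It remains to prove the lemma.

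\begin{proof}[Proof of Lemma~\ref{lem:telescope}]
The recursion for $Y$ has at most $b^T$ leaves. Each leaf produces one \emph{element} for each $\ba\in\Sigma^T$, with its own independent tag. Suppose we reveal everything except the tags of some set of elements. A fixed coordinate can match at most one element per leaf. So the probability that any of $w$ fixed coordinates occurs among the unrevealed elements is at most $\eta$.

\smallskip\noindent\emph{At least one point is accepted.}
Fix $c$. The side to which an element is sent does not depend on its tag, so we may reveal everything except the tags of the elements not sent to $\bx^c$. If $f(\bx^c)=1$, choose a term that is true on $\bx^c$. It stays true on $Y\supseteq\bx^c$ unless one of its negated variables occurs among the unrevealed elements. Hence
\begin{equation}\label{eq:either}
\Pr[f(\bx^0)=1\text{ or }f(\bx^1)=1]\le z_j+2\eta.
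\end{equation}

\noindent\emph{Both points are accepted.}
Call $i\in[b]$ \emph{active} if $f(Y_i)=1$. For active $i$, choose the first term of $f$ that is true on $Y_i$. Let $S_i\subseteq\Sigma$ be the set of entries $a_j$ of the unnegated variables $(\bv,\ba,r)$ of this term. For inactive $i$ let $S_i=\emptyset$. In either case $|S_i|\le w$.

By bi-regularity, $\by_i$ is a uniform vertex of level $j-1$. So the number $N$ of active indices has mean $bz_{j-1}$, and
\[
\Pr[N\ge m]\ge z_{j-1}-m/b.
\]
We exclude two bad events, neither of which depends on $g$.

The first is that, for some active $i$, a negated variable of its term lies in $Y$. Such a variable is not in $Y_i$. Revealing $Y_i$, and taking a union bound over $i$, bounds the probability by $b\eta$.

The second is that $\pi_{e_i}(S_i)\cap\pi_{e_{i'}}(S_{i'})\ne\emptyset$ for some $i\ne i'$. Fix all entries of $\by$ except the $j$th. Given $e_i$, the distribution of $S_i$ depends only on $v^{(i)}$. Denote it by $\mathcal S_{v^{(i)}}$. Label each $v\in V$ by a uniform element of a sample from $\mathcal S_v$. Label each $u\in U$ by choosing $e'=(v',u)\sim u$ and applying $\pi_{e'}$ to a uniform element of a fresh sample from $\mathcal S_{v'}$. If a sample is empty, use any label. The expected fraction of satisfied edges is at least $w^{-2}$ times the probability that a given pair $i\ne i'$ has intersecting projections. So the second event has probability at most $b^2w^2s$.

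Suppose $N\ge m$ and neither bad event occurs, and fix $c$. For each active $i$, the function $g$ is identically $c$ on $\pi_{e_i}(S_i)$ with probability at least $2^{-w}$. These events are independent because the sets are disjoint. If one of them occurs, the corresponding term has all its unnegated variables in $\bx^c$ and none of its negated variables there, so $f(\bx^c)=1$. Therefore
\[
\Pr[f(\bx^0)=f(\bx^1)=1]\ge z_{j-1}-\frac mb-b\eta-b^2w^2s-2(1-2^{-w})^m.
\]
Subtracting this from \eqref{eq:either} proves the lemma.
\end{proof}

\section{Approximately LLP Learning OR and Parities}\label{sec:algo}

\subsection{Learning OR}

We prove Theorem~\ref{thm:or-algo}. Discard every literal that is true on a point of a bag of proportion $0$, and every literal that is true on both points of a bag of proportion $1/2$. The target OR uses no discarded literal. Choose $j$ uniformly from $\{0,\dots,\lceil\log n\rceil+1\}$. Keep each remaining literal independently with probability $2^{-j}$, and output the OR of the kept literals. There are three kinds of bags.
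\begin{enumerate}
\item A bag of proportion $0$ is always satisfied.
\item A bag of proportion $1$ is satisfied when $j=0$, since all literals of the target are then kept.
\item For a bag of proportion $1/2$, let $a$ be the number of remaining literals that are true on one of its points. Then $1\le a\le2n$, and each of these literals is true on exactly one point. For the $j$ with $2^{j-1}<a\le2^j$, exactly one of them is kept with probability $a2^{-j}(1-2^{-j})^{a-1}\ge1/(2e)$. The bag is then satisfied.
\end{enumerate}
Each bag is thus satisfied with probability at least $1/(2e(\lceil\log n\rceil+2))$. Given $j$ and any partial set of choices, the probability of satisfying a bag can be computed by inclusion--exclusion. The method of conditional expectations therefore makes the algorithm deterministic. \qed

\subsection{Learning Parities}

We prove Theorem~\ref{thm:parity}. Identify a parity $c_0+\langle\mathbf c,\bx\rangle$ with its coefficient vector in $\F_2^{n+1}$. The algorithm maintains an affine subspace $A$ that contains every parity consistent with all the bags. Initially $A=\F_2^{n+1}$.

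For a bag $(B,\sigma)$ of size $t$, let $\phi_B:\F_2^{n+1}\to\F_2^t$ be the linear map that evaluates a parity on $B$. Let $Y_B$ be the set of vectors in $\phi_B(A)$ of Hamming weight $\sigma t$. This set is nonempty, and it can be listed in polynomial time because $t\le q$.

While some bag has $\mathrm{aff}(Y_B)\ne\phi_B(A)$, where $\mathrm{aff}$ denotes the affine hull, replace $A$ by $A\cap\phi_B^{-1}(\mathrm{aff}(Y_B))$ and recompute the sets $Y_B$. Every consistent parity survives this step, and the dimension of $A$ drops. So the process stops after at most $n+1$ steps. Output a uniform element of the final $A$.

Fix a bag, and let $d$ be the dimension of $\phi_B(A)=\mathrm{aff}(Y_B)$. All vectors in $Y_B$ have the same sum over $\F_2$, so $d\le t-1\le q-1$. Since $Y_B$ affinely spans a $d$-dimensional space, $|Y_B|\ge d+1$. The labels that the output gives to $B$ are uniform in $\phi_B(A)$. The bag is therefore satisfied with probability at least
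\[
\frac{d+1}{2^d}\ge\frac{q}{2^{q-1}},
\]
because $(d+1)/2^d$ is non-increasing over the integers $d\ge0$. \qed

\begin{thebibliography}{99}
\bibitem{AFWZ95} N. Alon, U. Feige, A. Wigderson, and D. Zuckerman. Derandomized graph products. \emph{Computational Complexity}, 5, 1995.
\bibitem{ALWZ21} R. Alweiss, S. Lovett, K. Wu, and J. Zhang. Improved bounds for the sunflower lemma. \emph{Annals of Mathematics}, 194, 2021.
\bibitem{DFHS08} E. Demaine, U. Feige, M. Hajiaghayi, and M. Salavatipour. Combination can be hard: approximability of the unique coverage problem. \emph{SIAM J. Comput.}, 38, 2008.
\bibitem{DGKR05} I. Dinur, V. Guruswami, S. Khot, and O. Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. \emph{SIAM J. Comput.}, 34, 2005.
\bibitem{DS14} I. Dinur and D. Steurer. Analytical approach to parallel repetition. In \emph{STOC}, 2014. arXiv:1305.1979.
\bibitem{FR17} B. Fish and L. Reyzin. On the complexity of learning from label proportions. In \emph{IJCAI}, 2017. arXiv:2004.03515.
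\bibitem{GLMWZ16} M. G\"o\"os, S. Lovett, R. Meka, T. Watson, and D. Zuckerman. Rectangles are nonnegative juntas. \emph{SIAM J. Comput.}, 45, 2016.
\bibitem{GL17} V. Guruswami and E. Lee. Nearly optimal NP-hardness of unique coverage. \emph{SIAM J. Comput.}, 46, 2017.
\bibitem{GS23} V. Guruswami and R. Saket. Hardness of learning Boolean functions from label proportions. In \emph{FSTTCS}, 2023. arXiv:2403.19401.
\bibitem{Has13} J. H{\aa}stad. Satisfying degree-$d$ equations over $GF[2]^n$. \emph{Theory of Computing}, 9, 2013.
\bibitem{HLW06} S. Hoory, N. Linial, and A. Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 43, 2006.
\bibitem{KM26} Karthik C. S. and D. Minzer. Improved multilayered PCPs and hypergraph vertex cover. arXiv:2609.06775, 2026.
\bibitem{KS08} S. Khot and R. Saket. Hardness of minimizing and learning DNF expressions. In \emph{FOCS}, 2008.
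\bibitem{Mos14} D. Moshkovitz. Parallel repetition from fortification. In \emph{FOCS}, 2014.
\bibitem{Mos15} D. Moshkovitz. The projection games conjecture and the NP-hardness of $\ln n$-approximating set-cover. \emph{Theory of Computing}, 11, 2015.
\bibitem{MR10} D. Moshkovitz and R. Raz. Two-query PCP with subconstant error. \emph{J. ACM}, 57, 2010.
\bibitem{Sak21} R. Saket. Learnability of linear thresholds from label proportions. In \emph{NeurIPS}, 2021.
\bibitem{Sak22} R. Saket. Algorithms and hardness for learning linear thresholds from label proportions. In \emph{NeurIPS}, 2022.
\bibitem{Val84} L. Valiant. A theory of the learnable. \emph{Commun. ACM}, 27, 1984.
\end{thebibliography}

\end{document}
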